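\documentclass[10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Riem}{\operatorname{Riem}}
\newcommand{\Lie}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fJ}{\mathfrak J}

\begin{document}
\title{On the local extension of Killing tensors and non-inherited symmetries in electrovacuum spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
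\maketitle

\begin{abstract}
We prove that in a smooth electrovacuum spacetime every Killing tensor, of any rank, extends across an open dense subset of a strongly null convex boundary. No relation between the tensor and the electromagnetic field is assumed. The known extension theorems \cite{IK,Gi,Al} concern Killing vector fields which preserve the matter fields. The result follows from a unique continuation theorem for all polynomial differential identities satisfied by a solution of a quasilinear wave system. For Killing vector fields we also give a necessary and sufficient condition for extension across each individual point. Finally, we show by an example that exceptional points do occur.
\end{abstract}

\section{Introduction}

A Killing tensor of rank $s\ge1$ is a symmetric tensor $K$ with $D_{(i}K_{j_1\dots j_s)}=0$. In rank one these are the Killing vector fields. In higher rank they include the hidden symmetries, such as the Carter tensor of the Kerr--Newman metric. Let $K$ be a Killing tensor on an open subset $O$ of a Lorentzian manifold $(M,g)$. We say that $K$ \emph{extends across} $p\in\partial O$ if some neighborhood $U$ of $p$ carries a Killing tensor equal to $K$ on $O\cap U$. The following cases of the extension problem are understood.

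\begin{itemize}
\item For analytic metrics, local Killing fields continue along every path, by Nomizu's theorem \cite{No}. No field equation is needed.
\item For smooth Ricci flat metrics, Alexakis, Ionescu and Klainerman \cite{AIK} extended the Hawking field to a neighborhood of a bifurcation sphere. Ionescu and Klainerman \cite{IK} then showed that any Killing field extends across a point where $O$ is strongly null convex (Definition \ref{convex}).
\item For smooth solutions $(g,F)$ of the Einstein--Maxwell equations, the first of these results was obtained by Yu \cite{Yu}. The second was obtained by Giorgi \cite{Gi}, for Killing fields $Z$ with $\Lie_ZF=0$.
\item For stationary solutions, Alexakis \cite{Al} has recently treated a broad class of wave-type matter models with cosmological constant, under a convexity condition relative to the stationary field. The symmetries considered there are again Killing fields inherited by the matter.
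\item In the Cauchy problem, propagation is known for inherited Killing fields \cite{Ra}. In vacuum it is also known for Killing spinors \cite{GV}, conformal Killing fields and closed conformal Killing--Yano forms \cite{GK}.
\end{itemize}

Each of the smooth results rests on an explicit system of equations, found for the symmetry in question. We remove the inheritance hypothesis and the restriction to rank one at the same time.

\begin{thm}\label{main}
Let $(M,g,F)$ be a smooth electrovacuum spacetime of dimension $n\ge3$, with arbitrary cosmological constant. Let $O\subset M$ be open, and let $\Sigma$ be the set of points of $\partial O$ at which $O$ is strongly null convex. There is a dense $G_\delta$ set $\Sigma_0\subset\Sigma$ such that every Killing tensor on $O$, of any rank, extends across every point of $\Sigma_0$.

In particular each Killing tensor, and each Killing vector field whether or not it preserves $F$, extends across an open dense subset of $\Sigma$.
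\end{thm}

To our knowledge, the statement in rank $s\ge2$ is new even when $F=0$ and $\Sigma$ is spacelike. The main step is Theorem \ref{identities}: near a generic point of $\Sigma$, every polynomial differential identity which holds in $O$ also holds outside $O$. Instead of computing a closed system of wave equations for the identity, we prove that such a system exists. The algebraic tools are classical. They are Ritt's triangular sets \cite{Ri} and the finite generation of symbol modules used in the formal theory of differential equations \cite{Ma}. The main difficulty is that $\Sigma$ may lie entirely in the singular locus of the identities. The obvious system then has poles on $\Sigma$, and Carleman estimates do not apply to it. We obtain smooth coefficients by working over a discrete valuation ring attached to $\Sigma$.

In rank one we can also decide what happens at each point. Below, $\cT$ is the bilinear form \eqref{T} that defines the electromagnetic source.

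\begin{thm}\label{criterion}
In the setting of Theorem \ref{main}, let $Z$ be a Killing vector field on $O$ and let $p\in\Sigma$.
\begin{enumerate}
\item[(i)] $Z$ extends across $p$ if and only if there is a Maxwell field $G$ near $p$ which equals $\Lie_ZF$ in $O$ and satisfies $\cT(F,G)=0$.
\item[(ii)] If $n=4$ and one of the invariants $F_{ij}F^{ij}$, $F_{ij}{*F}^{ij}$ does not vanish to infinite order at $p$, then $Z$ extends across $p$.
\end{enumerate}
\end{thm}

For Lorentzian metrics, the extension theorem of \cite{Gi} is the case $G=0$ of (i).

\subsection{Relation to symmetry inheritance}

A Killing field preserves the stress-energy tensor, but it need not preserve $F$. In dimension four it acts on $F$, where $F\neq0$, by an infinitesimal duality rotation, whose rate may vary if $F$ is null. See \cite{MW}, and \cite{CNTV} for a review with examples. Inheritance is therefore a real restriction.

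It is natural to ask whether this restriction can be dropped at every point of $\Sigma$. Theorem \ref{counter} shows that it cannot, so one cannot take $\Sigma_0=\Sigma$ in Theorem \ref{main}. In the example two electromagnetic plane waves approach each other. Each has a rotationally symmetric metric, but their interaction detects the polarizations and destroys the symmetry. Such collisions were studied by Bell and Szekeres \cite{BS}. The underlying observation, that the metric before a collision does not determine the metric after it, is due to Penrose \cite{Pe}.

Our results are local. We give no lower bound on the size of the neighborhoods in Theorem \ref{main}, and we do not claim that the exceptional set has measure zero.

\medskip
Section \ref{prelim} collects the equations and the unique continuation lemma. Theorem \ref{main} is proved in Section \ref{uc} and Theorem \ref{criterion} in Section \ref{pointwise}. Section \ref{example} contains the counterexample. Appendix \ref{app} recalls the prolongation of the Killing tensor equation.

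\section{Preliminaries}\label{prelim}

We write $D$ for the Levi-Civita connection, with $[D_i,D_j]V_k=R_{ijk}{}^lV_l$, and $\Box=D^iD_i$. A \emph{Maxwell field} is a closed, divergence free $2$-form. An \emph{electrovacuum spacetime} is a Lorentzian manifold with a Maxwell field $F$ such that $\Ric=\Lambda g+\cT(F,F)$. Here $\Lambda$ is a constant and
\begin{equation}\label{T}
\cT(F,G)_{ij}=F_{ik}G_j{}^k+G_{ik}F_j{}^k-\frac1{n-2}\,g_{ij}F_{kl}G^{kl}.
\end{equation}
Differentiating the Maxwell and Bianchi equations and commuting derivatives gives, for every Maxwell field $G$,
\begin{equation}\label{waves}
\begin{gathered}
\Box G=\Riem*\,G,\qquad \Box DG=\Riem*\,DG+D\Riem*\,G,\\
\Box\Riem=\Riem*\Riem+g*DD\Ric .
\end{gathered}
\end{equation}
Each $*$ stands for a fixed linear combination of contractions; see \cite[Proposition 2.1]{Gi}.

\begin{defn}[\cite{IK}]\label{convex}
$O$ is \emph{strongly null convex} at $p\in\partial O$ if near $p$ we have $O=\{h<0\}$, with $h$ smooth and $dh(p)\ne0$, and if $D^2h(X,X)<0$ for every nonzero null vector $X\in T_pM$ with $X(h)=0$.
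\end{defn}

This is an open condition, so $\Sigma$ is a smooth hypersurface. We use the following consequence of Carleman estimates. When there are no functions $B_b$, it is a form of H\"ormander's theorem \cite[Chapter 28]{Ho}.

\begin{lem}[{\cite[Lemma 2.10]{IK}}]\label{carleman}
Let $O$ be strongly null convex at $p$, and let $L$ be a smooth vector field with $L(h)(p)\ne0$. Let $S_a$, $B_b$ be finitely many smooth functions near $p$ which vanish in $O$ and satisfy
\[
\sum_a|\Box S_a|+\sum_b|L(B_b)|\le C\Big(\sum_a(|S_a|+|\partial S_a|)+\sum_b|B_b|\Big).
\]
Then they all vanish in a neighborhood of $p$.
\end{lem}

Next we put the field equations in polynomial form. Let $\Bbbk\subset\mathbb R$ be a countable field. Let $\cA$ be the polynomial ring over $\Bbbk$ in the variables $y^\mu_\alpha$, where $1\le\mu\le m$ and $\alpha\in\mathbb N^n$. It carries the derivations $\partial_iy^\mu_\alpha=y^\mu_{\alpha+e_i}$. The \emph{order} of $y^\mu_\alpha$ is $|\alpha|$, and $\cA_k$ is the subring generated by the variables of order at most $k$. For a smooth map $u=(u^1,\dots,u^m)$ on an open set of $\mathbb R^n$, the substitution $y^\mu_\alpha=\partial^\alpha u^\mu$ turns $P\in\cA$ into a function $P[u]$.

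We say that $u$ solves a \emph{polynomial wave system} for $g$ if there are $\gamma^{ij}\in\cA_0$ and $N^\mu\in\cA_1$ such that
\begin{equation}\label{pws}
\gamma^{ij}[u]=g^{ij},\qquad \Box_0u^\mu=N^\mu[u],\qquad\text{where }\Box_0=g^{ij}\partial_i\partial_j.
\end{equation}

\begin{lem}\label{gauge}
Every point of an electrovacuum spacetime lies in a chart in which $u=(g_{ij},g^{ij},\partial_kg_{ij},F_{ij})$ solves a polynomial wave system, with $\Bbbk=\mathbb Q(\Lambda)$.
\end{lem}

\begin{proof}
Choose wave coordinates, by solving $\Box x^i=0$ from a small spacelike hypersurface through the point. In these coordinates $\Ric_{ij}+\frac12\Box_0g_{ij}$ is a polynomial in $g,g^{-1},\partial g$. Hence $\Box_0g_{ij}$ is a polynomial in $u$, and so is $\Box_0g^{ij}$. One differentiation shows that $\Box_0\partial_kg_{ij}$ is a polynomial in $(u,\partial u)$. The same holds for $\Box_0F_{ij}$, by the first equation in \eqref{waves}.
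\end{proof}

These coordinates need not be adapted to $O$ or to any symmetry. In such a chart the Killing tensor equation of rank $s$ is equivalent to a system
\begin{equation}\label{finite}
\partial_iY=A_i[u]\,Y,\qquad C[u]\,Y=0,
\end{equation}
for a column vector $Y$, where $A_i$ and $C$ are matrices with entries in $\cA$. This is shown in Appendix \ref{app}.

\section{Unique continuation of Killing tensors}\label{uc}

In this section $u$ is any smooth solution of \eqref{pws} in a chart $U$. In this chart $O=\{h<0\}$ is strongly null convex along $\Sigma=\{h=0\}$, and $dh\ne0$. A function is \emph{flat} at a point if it vanishes there to infinite order.

The argument has three parts. In Section \ref{generic} we choose the good points of $\Sigma$. In Section \ref{closed} we show that, at such a point, the identities satisfied by $u$ are generated by solutions of a linear wave system with smooth coefficients. In Section \ref{proofmain} we apply this to the integrability conditions of \eqref{finite}.

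\subsection{Generic points}\label{generic}

Let $\cR$ be the ring of functions generated by $\Bbbk$ and by all partial derivatives, of order $\ge0$, of $h,u^1,\dots,u^m$. It is countable.

\begin{defn}
A point $p\in\Sigma$ is \emph{generic} if each $f\in\cR$ has, in some neighborhood of $p$, one of the following two properties:
\begin{itemize}
\item $f$ is flat at every point of $\Sigma$;
\item $f=h^\nu e$, where $\nu\in\mathbb N$ and $e$ is smooth and nowhere zero.
\end{itemize}
\end{defn}

\begin{lem}\label{baire}
The generic points form a dense $G_\delta$ subset of $\Sigma$.
\end{lem}

\begin{proof}
For a fixed $f$, the set of points where the alternative holds is open. To see that it is dense, take local coordinates with $t=h$ as one of them, and a nonempty open set $V\subset\Sigma$ in their domain. If $f$ is not flat along $V$, let $\nu$ be least such that $\partial_t^\nu f$ does not vanish identically on $V$. By Taylor's formula the second property holds near any point of $V$ where $\partial_t^\nu f\ne0$. Baire's theorem concludes the proof.
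\end{proof}

\begin{thm}\label{identities}
Let $p\in\Sigma$ be generic and let $P\in\cA$. If $P[u]$ is flat at $p$, then $P[u]=0$ on $\{h\ge0\}$ near $p$.
\end{thm}

In particular, if $P[u]$ vanishes in $O$, then it vanishes in a full neighborhood of $p$.

Fix a generic point $p$. Let $\cK$ be the ring of quotients $f/f'$, with $f,f'\in\cR$ and $f'$ not flat at $p$. We regard them as germs at $p$ of functions on $U\setminus\Sigma$. A function which is flat along $\Sigma$ remains smooth and flat after division by a power of $h$. So each element of $\cK$ is of exactly one of two kinds:
\begin{itemize}
\item it extends smoothly across $\Sigma$ and is flat along $\Sigma$;
\item it equals $h^\nu e$, with $\nu\in\mathbb Z$, $e$ smooth and $e(p)\ne0$.
\end{itemize}
The elements of the first kind form an ideal $\ff$, and those of the second kind are invertible. Thus $\cK$ is a local ring with maximal ideal $\ff$, and $\bar\cK=\cK/\ff$ is a field.

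Let $\cO\subset\cK$ be the subring of elements which extend smoothly across $\Sigma$. It contains $\ff$. Every nonzero ideal of $\bar\cO=\cO/\ff$ is generated by a power of $h$, so $\bar\cO$ is Noetherian. The derivatives $\partial_i$ preserve $\cK$, $\cO$ and $\ff$.

\subsection{A closed system of wave equations}\label{closed}

Let $J=\{P\in\cA:P[u]\in\ff\}$ and $J_k=J\cap\cA_k$. The ideal $J$ is prime and stable under each $\partial_i$. Since $p$ is generic, $J$ contains every $P$ for which $P[u]$ is flat at $p$.

List the variables as $y_1,y_2,\dots$ in nondecreasing order. Call an index $j$ \emph{leading} if some element of $J\cap\Bbbk[y_1,\dots,y_j]$, viewed as a polynomial in $y_j$, has a coefficient outside $J$. For each leading $j$, choose such an element $Q_j$ of least degree in $y_j$.

\begin{lem}\label{triangular}
We have $\partial Q_j/\partial y_j\notin J$. For every $P\in J\cap\Bbbk[y_1,\dots,y_j]$ there is $H\notin J$ such that $HP$ is an $\cA$-linear combination of the $Q_l$ with $l\le j$.
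\end{lem}

\begin{proof}
The degree of $Q_j$ is positive, because $Q_j\in J$. Its top coefficient $I$ is not in $J$, since otherwise we could delete the top term. The derivative $\partial Q_j/\partial y_j$ has lower degree, and its top coefficient is a nonzero multiple of $I$. By minimality it is not in $J$.

We prove the second statement by induction on $j$, starting from $J\cap\Bbbk=0$. If $j$ is not leading, the coefficients of $P$ lie in $J\cap\Bbbk[y_1,\dots,y_{j-1}]$. If $j$ is leading, division gives $I^NP=SQ_j+P'$ in $\Bbbk[y_1,\dots,y_j]$, with $P'\in J$ of lower degree than $Q_j$. By minimality all coefficients of $P'$ lie in $J$. In both cases we apply the induction hypothesis to the coefficients and use that $J$ is prime.
\end{proof}

We now keep track of each identity together with its linearization. Let $\Omega$ be the vector space over $\bar\cK$ with one basis element $dy$ for each variable $y$. Let $\Omega_k$ be the span of the $dy$ of order at most $k$. Put
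\[
dP=\sum_y\frac{\partial P}{\partial y}[u]\,dy,\qquad \partial_i(c\,dy)=(\partial_ic)\,dy+c\,d(\partial_iy).
\]
The chain rule gives $d\,\partial_iP=\partial_i\,dP$. Define
\[
\cN_k=\text{the $\cK$-submodule of $\cK\oplus\Omega_k$ generated by the pairs $(P[u],dP)$, $P\in J_k$}.
\]
Let $\fJ_k\subset\ff$ be the ideal of $\cK$ formed by the first components of these pairs. We call a pair $(r,\ell)$ \emph{regular} if all coefficients of $\ell=\sum\ell_y\,dy$ lie in $\bar\cO$.

For $y=y^\mu_\alpha$ set $E_y=\partial^\alpha(\gamma^{ij}\partial_i\partial_jy_0^\mu-N^\mu)$, so that $E_y[u]=0$. Define an operator on pairs by
\[
\widehat\Box(r,\ell)=\Big(\Box_0r,\ \Box_0\ell-\sum_y\ell_y\,dE_y\Big).
\]

\begin{lem}\label{pairs}
\begin{enumerate}
\item[(a)] $\cN_k$ is generated by the finitely many pairs $(Q_j[u],dQ_j)$ with $y_j$ of order at most $k$.
\item[(b)] If $(r,\ell)\in\cN_{k+1}$ and $\ell\in\Omega_k$, then $\ell$ is the second component of a pair in $\cN_k$. If $\ell=0$, then $r\in\ff\,\fJ_{k+1}$.
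\item[(c)] The operators $\partial_i$ and $\widehat\Box$ map $\cN_k$ into $\cN_{k+1}$, and they preserve regularity.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Write $HP=\sum S_jQ_j$ as in Lemma \ref{triangular}. Since $P[u]$ and $Q_j[u]$ vanish in $\bar\cK$,
\[
H[u]\,(P[u],dP)=\sum_jS_j[u]\,(Q_j[u],dQ_j),
\]
and $H[u]$ is invertible in $\cK$.

(b) Write $(r,\ell)=\sum c_j(Q_j[u],dQ_j)$ by (a). If $j$ is the largest index with $c_j\notin\ff$, then the coefficient of $dy_j$ in $\ell$ is $c_j(\partial Q_j/\partial y_j)[u]$, which is nonzero in $\bar\cK$. So $\ell\in\Omega_k$ forces $c_j\in\ff$ whenever $y_j$ has order $k+1$, and $\ell=0$ forces $c_j\in\ff$ for all $j$.

(c) Regularity is preserved because $g^{ij}$ and the coefficients of $dE_y$ are smooth. The inclusion $\partial_i\cN_k\subset\cN_{k+1}$ follows from $\partial_iJ_k\subset J_{k+1}$ and the Leibniz rule. For $P\in J_k$ put
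\[
P^\sharp=\gamma^{ij}\partial_i\partial_jP-\sum_y\frac{\partial P}{\partial y}E_y .
\]
If $y$ has order at most $k$, then $E_y-\gamma^{ij}\partial_i\partial_jy\in\cA_{k+1}$, because $\gamma^{ij}\in\cA_0$ and $N^\mu\in\cA_1$. Hence the variables of order $k+2$ cancel in $P^\sharp$. Moreover $P^\sharp[u]=\Box_0(P[u])\in\ff$, so $P^\sharp\in J_{k+1}$. Using $(\partial_i\partial_jP)[u]\in\ff$ and $E_y[u]=0$, we find
\[
\widehat\Box(P[u],dP)=(P^\sharp[u],dP^\sharp)\in\cN_{k+1}.
\]
Finally, for $c\in\cK$ and a pair $X$ we have
\[
\widehat\Box(cX)=c\,\widehat\Box X+2g^{ij}\partial_ic\,\partial_jX+(\Box_0c)X.\qedhere
\]
\end{proof}

\begin{prop}\label{system}
For every sufficiently large $k$ there are finitely many $r_a\in\ff$ such that the $r_a$ and $\partial_ir_a$ generate $\fJ_{k+1}$, and
\begin{equation}\label{closedsystem}
\Box_0r_a=\sum_b\big(c_{ab}\,r_b+c^i_{ab}\,\partial_ir_b\big)\qquad\text{with }c_{ab},\,c^i_{ab}\in\cO .
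\end{equation}
\end{prop}

\begin{proof}
To a regular pair $(r,\ell)\in\cN_k$ we attach the symbol
\[
\sigma_k(\ell)=\Big(\sum_{|\alpha|=k}\ell_{y^\mu_\alpha}\,\xi^\alpha\Big)_{1\le\mu\le m}\in\bar\cO[\xi_1,\dots,\xi_n]^m .
\]
These symbols form an $\bar\cO$-module $\mathcal S_k$. Since $\sigma_{k+1}(\partial_i\ell)=\xi_i\sigma_k(\ell)$, the sum $\bigoplus_k\mathcal S_k$ is a graded submodule of $\bar\cO[\xi]^m$. By Hilbert's basis theorem it is finitely generated. Therefore
\begin{equation}\label{stable}
\mathcal S_{k+1}=\sum_i\xi_i\,\mathcal S_k
\end{equation}
for all large $k$. Fix such a $k$. The second components of the regular pairs in $\cN_k$ form a submodule of a free $\bar\cO$-module of finite rank. Choose finitely many regular pairs $(r_a,\ell_a)\in\cN_k$ such that the $\ell_a$ generate it.

We claim that every regular pair $(r,\ell)\in\cN_{k+1}$ satisfies
\begin{equation}\label{reduce}
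r\in\sum_a\cO\,r_a+\sum_{a,i}\cO\,\partial_ir_a+\ff\,\fJ_{k+1}.
\end{equation}
Indeed, by \eqref{stable} we can subtract an $\cO$-linear combination of the pairs $\partial_i(r_a,\ell_a)$ and obtain a regular pair whose second component lies in $\Omega_k$. By Lemma \ref{pairs}(b), that component is an $\bar\cO$-linear combination of the $\ell_a$. Subtracting the corresponding $\cO$-linear combination of the $(r_a,\ell_a)$ leaves a pair $(r',0)$. Lemma \ref{pairs}(b) gives $r'\in\ff\,\fJ_{k+1}$, which proves the claim.

Let $\fJ'\subset\fJ_{k+1}$ be the ideal of $\cK$ generated by the $r_a$ and $\partial_ir_a$. The generators in Lemma \ref{pairs}(a) are regular, so \eqref{reduce} gives $\fJ_{k+1}=\fJ'+\ff\,\fJ_{k+1}$. The ideal $\fJ_{k+1}$ is finitely generated and $\cK$ is local. By Nakayama's lemma, $\fJ_{k+1}=\fJ'$.

Consequently an element of $\ff\,\fJ_{k+1}$ is a combination of the $r_a$ and $\partial_ir_a$ with coefficients in $\ff\subset\cO$. The last term in \eqref{reduce} can thus be omitted. Applying \eqref{reduce} to the regular pairs $\widehat\Box(r_a,\ell_a)\in\cN_{k+1}$ gives \eqref{closedsystem}.
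\end{proof}

\begin{proof}[Proof of Theorem \ref{identities}]
Take $k$ as in Proposition \ref{system}, and so large that $P\in J_k$. The $r_a$ are flat along $\Sigma$ near $p$. If we replace them by zero in $O$, they remain smooth and still solve \eqref{closedsystem}. The coefficients of this system are smooth, and on functions $\Box-\Box_0$ has order one. By Lemma \ref{carleman}, $r_a=0$ on $\{h\ge0\}$ near $p$. Since $P[u]$ is a $\cK$-linear combination of the $r_a$ and $\partial_ir_a$, it vanishes on $\{h>0\}$ near $p$. By continuity it vanishes on $\{h\ge 0\}$ near $p$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

As in Nomizu's argument \cite{No}, we work with the integrability conditions of \eqref{finite}. Theorem \ref{identities} takes the place of analyticity.

\begin{prop}\label{extension}
If $p\in\Sigma$ is generic, every solution $Y$ of a system \eqref{finite} on $O$ extends across $p$ as a solution.
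\end{prop}

\begin{proof}
For a row vector $w$ with entries in $\cA$, put $\nabla_iw=\partial_iw+wA_i$. Let $\cW$ be the smallest $\cA$-module of row vectors which is stable under the $\nabla_i$ and contains the rows of $C$ and of
\[
\Phi_{ij}=\partial_iA_j-\partial_jA_i+A_jA_i-A_iA_j .
\]
Differentiating \eqref{finite} shows that $w[u]Y=0$ in $O$ for all $w\in\cW$.

Choose $w_1,\dots,w_q\in\cW$ whose values at $p$ form a basis of the real span of $\{w[u](p):w\in\cW\}$. Select $q$ columns for which the corresponding minor $\Delta\in\cA$ satisfies $\Delta[u](p)\ne0$. (If $q=0$, take $\Delta=1$.) Let $\cW'$ consist of the elements of $\cW$ with zero entries in the selected columns. By Cramer's rule, every $w\in\cW$ can be written as
\begin{equation}\label{cramer}
\Delta w=\sum_ab_a(w)\,w_a+w',\qquad w'\in\cW',
\end{equation}
where $b_a(w)$ is $\cA$-linear in the selected entries of $w$.

Let $\mathfrak i\subset\cA$ be the ideal generated by the entries of the elements of $\cW'$. The value at $p$ of an element of $\cW'$ is a combination of the $w_a[u](p)$ whose selected entries vanish, so it is zero. Thus all elements of $\mathfrak i$ vanish at $p$.

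If $w\in\cW'$, the selected entries of $\nabla_iw$ are those of $wA_i$, and they lie in $\mathfrak i$. Applying \eqref{cramer} to $\nabla_iw$, we see that all entries of $\Delta\,\partial_iw$ lie in $\mathfrak i$. Hence $\Delta\,\partial_i\mathfrak i\subset\mathfrak i$. Since $\Delta[u](p)\neq0$, induction on the number of derivatives shows that $P[u]$ is flat at $p$ for every $P\in\mathfrak i$.

Theorem \ref{identities} and \eqref{cramer} now imply that, for each $w\in\cW$, the row $w[u]$ is a smooth linear combination of the $w_a[u]$ on $\{h\ge0\}$ near $p$. We fix a neighborhood on which this holds for the finitely many rows of $C$, $\Phi_{ij}$ and $\nabla_iw_a$. From now on we omit $[u]$.

We may assume $\partial_nh(p)>0$. Take a small coordinate box around $p$ on which $\partial_nh>0$ and whose bottom face lies in $O$. Extend $Y$ from the bottom face by solving $\partial_nY=A_nY$. This gives a smooth function on the box which agrees with $Y$ in $O$.

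The functions $z_a=w_aY$ vanish on $\{h\le0\}$. On $\{h\ge0\}$ their derivatives $\partial_nz_a=(\nabla_nw_a)Y$ are smooth linear combinations of the $z_b$. So $z_a=0$ throughout the box, and therefore $CY=0$ and $\Phi_{ij}Y=0$. Finally, $T_i=\partial_iY-A_iY$ vanishes in $O$ and satisfies
\[
\partial_nT_i=A_nT_i+\Phi_{in}Y=A_nT_i .
\]
Hence $T_i=0$.
\end{proof}

To prove Theorem \ref{main}, cover $\Sigma$ by countably many charts given by Lemma \ref{gauge}, each with a defining function. By Lemma \ref{baire}, the points which fail to be generic in some chart containing them form a meagre subset of $\Sigma$. Its complement contains a dense $G_\delta$ set $\Sigma_0$. By Appendix \ref{app} and Proposition \ref{extension}, every Killing tensor on $O$ extends across every point of $\Sigma_0$. The set of points across which a given tensor extends is open, and the last assertion of the theorem follows. \qed

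\begin{rem}
The field equations were used only through Lemma \ref{gauge}, and the Killing equation only through \eqref{finite}. The theorem therefore holds for every matter model which can be put in the form \eqref{pws}, for instance scalar fields with a polynomial potential. It also holds for conformal Killing fields and Killing--Yano forms, whose equations have prolongations of the form \eqref{finite}; see \cite{BCEG}.
\end{rem}

\section{The pointwise criterion for Killing vector fields}\label{pointwise}

We now prove Theorem \ref{criterion}. We follow the wave-transport scheme of \cite{IK}, with the additional unknown for $DF$ introduced in \cite{Gi}. The new point is to subtract $G$ from the variation of $F$. We extend $Z$ by Kostant's Killing transport \cite{Ko}, which shortens the computations.

The condition in (i) is necessary. If $Z$ is Killing near $p$, then $G=\Lie_ZF$ is a Maxwell field and $2\cT(F,G)=\Lie_Z\Ric=0$. Conversely, suppose that $G$ is given.

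\subsection{Transport equations}

Choose a vector field $L$ with $L(h)(p)>0$. In $O$, the vector field $Z$ and the $2$-form $\lambda_{ij}=D_iZ_j$ annihilate the tensors
\[
\beta_{ij}=D_iZ_j-\lambda_{ij},\qquad \Pi_{ijk}=D_i\lambda_{jk}+Z^lR_{iljk}.
\]
Extend $(Z,\lambda)$ to a neighborhood of $p$, with $\lambda$ antisymmetric, by solving the linear ordinary differential equations
\begin{equation}\label{transport}
L^i\beta_{ij}=0,\qquad L^i\Pi_{ijk}=0 .
\end{equation}
For a covariant tensor $T$, put
\[
(\lambda\cdot T)_{j_1\dots j_r}=\sum_a\lambda_{j_a}{}^lT_{j_1\dots l\dots j_r},\qquad \delta T=D_ZT+\lambda\cdot T .
\]
The operator $\delta$ is a derivation. It annihilates $g$, commutes with contractions, and equals $\Lie_Z$ in $O$. Let $W=\delta\Riem$. The Ricci identity and the two Bianchi identities give
\begin{align}
D_i\,\delta T-(\delta DT)_i&=\beta_i{}^lD_lT+\Pi_i\cdot T,\label{comm}\\
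D_i\beta_{jk}-D_j\beta_{ik}&=\Pi_{jik}-\Pi_{ijk},\label{curl1}\\
D_i\Pi_{jkl}-D_j\Pi_{ikl}&=-W_{ijkl}-\beta_i{}^mR_{mjkl}-\beta_j{}^mR_{imkl}.\label{curl2}
\end{align}

Write $\cM(\dots)$ for any expression which is linear in the listed tensors and has smooth coefficients. Contract \eqref{curl1} and \eqref{curl2} with $L^i$. By \eqref{transport} we have $L^iD_j\beta_{ik}=-(D_jL^i)\beta_{ik}$, and similarly for $\Pi$. Hence $D_L\beta$ and $D_L\Pi$ are of the form $\cM(\beta,\Pi,W)$. After one more differentiation, the collection $\cB=(\beta,D\beta,\Pi,D\Pi)$ satisfies
\begin{equation}\label{transportB}
D_L\cB=\cM(\cB,W,DW).
\end{equation}

\subsection{Wave equations and proof of Theorem \ref{criterion}}

Set $E=\delta F-G$ and $E'=\delta DF-DG$. Using \eqref{comm} twice gives $\Box\,\delta T=\delta\,\Box T+\cM(\cB)$ for every tensor $T$. Apply $\delta$ to the first two equations of \eqref{waves} for $F$, and subtract the same equations for $G$. Since $\delta D\Riem=DW+\cM(\cB)$, we obtain
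\begin{equation}\label{waveE}
\Box E=\cM(E,W,\cB),\qquad \Box E'=\cM(E,E',W,DW,\cB).
\end{equation}
The tensor $DD\Ric=DD\,\cT(F,F)$ is quadratic in $(F,DF,DDF)$, and
\[
\delta F=G+E,\qquad \delta DF=DG+E',\qquad \delta DDF=DDG+DE'+\cM(\cB).
\]
It follows that
\[
\delta DD\Ric=2\,DD\,\cT(F,G)+\cM(E,E',DE',\cB).
\]
The first term on the right vanishes by hypothesis. The last equation of \eqref{waves} therefore gives
\begin{equation}\label{waveW}
\Box W=\cM(E,E',DE',W,\cB).
\end{equation}
The tensors $E,E',W,\cB$ vanish in $O$ near $p$. By \eqref{transportB}--\eqref{waveW} and Lemma \ref{carleman}, they vanish in a neighborhood of $p$. In particular $DZ=\lambda$ is antisymmetric there. This proves (i).

For (ii), let $\phi_{AB}$ and $\psi_{AB}$ be the Maxwell spinors of $F$ and $\Lie_ZF$. In $O$ the identity $\cT(F,\Lie_ZF)=0$ reads
\[
\phi_{AB}\bar\psi_{A'B'}+\psi_{AB}\bar\phi_{A'B'}=0 .
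\]
As in \cite{MW}, this gives $\psi=i\theta\phi$ with $\theta$ real wherever $\phi\ne0$. The Maxwell equations then give $\phi_{AB}D^{AA'}\theta=0$. So $\theta$ is locally constant where $I=\phi_{AB}\phi^{AB}\ne0$.

By hypothesis $I$ is not flat at $p$, and hence neither is $\phi$. Choose a neighborhood $U$ of $p$ such that $O\cap U$ is connected, $I$ is nowhere flat in $U$, and some derivative $\partial^\alpha\phi_*$ of some component $\phi_*$ has no zeros in $U$. The set $O\cap U\cap\{I\ne0\}$ is dense in $O\cap U$. On this set
\[
\theta=\frac{\partial^\alpha\psi_*}{i\,\partial^\alpha\phi_*}.
\]
The right side is smooth on $O\cap U$ and its differential vanishes on a dense subset, so it is constant. By continuity, $\Lie_ZF=c\,{*F}$ in $O\cap U$ for a real constant $c$. Now (i) applies with $G=c\,{*F}$. \qed

\section{Counterexample to extension at every point}\label{example}

\begin{thm}\label{counter}
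There exist a smooth four-dimensional electrovacuum spacetime with $\Lambda=0$, an open set $O$ which is strongly null convex at a point $p$, and a Killing vector field on $O$ which does not extend across $p$. The boundary $\partial O$ can be taken either spacelike or timelike at $p$.
\end{thm}

We first reduce the equations under two translation symmetries. We then solve a characteristic problem for two plane waves, and place $p$ on the edge of their interaction region.

\subsection{The reduced equations}

Consider
\[
g=-2e^{2\omega}dv\,dw+e^{2a}dx^2+e^{2b}dy^2,\qquad F=d\chi\wedge dx,
\]
where $\omega,a,b,\chi$ depend only on $(v,w)$. Put $\rho=e^{a+b}$. Let $\nabla$ and $\kappa=2e^{-2\omega}\omega_{vw}$ be the connection and the curvature of the metric $\hat g=-2e^{2\omega}dv\,dw$. With indices $A,B\in\{v,w\}$, the nonzero components of $\Ric$ and $\cT=\cT(F,F)$ are
\begin{gather*}
R^x_x=-\rho^{-1}\nabla^A(\rho\nabla_Aa),\qquad R^y_y=-\rho^{-1}\nabla^A(\rho\nabla_Ab),\\
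R_{AB}=\kappa\hat g_{AB}-e^{-a}\nabla_A\nabla_Be^a-e^{-b}\nabla_A\nabla_Be^b,\\
\cT^x_x=-\cT^y_y=e^{-2a}|\nabla\chi|^2,\qquad \cT_{AB}=e^{-2a}\big(2\chi_A\chi_B-\hat g_{AB}|\nabla\chi|^2\big).
\end{gather*}
The Maxwell equation is $\nabla^A(\rho e^{-2a}\nabla_A\chi)=0$. Together with the $xx$, $yy$ and $vw$ components of $\Ric=\cT$, it is equivalent to
\begin{equation}\label{reduced}
\begin{aligned}
\omega_{vw}&=\tfrac12(a_vb_w+a_wb_v),\\
a_{vw}&=-a_va_w-\tfrac12(a_vb_w+a_wb_v)-e^{-2a}\chi_v\chi_w,\\
b_{vw}&=-b_vb_w-\tfrac12(a_vb_w+a_wb_v)+e^{-2a}\chi_v\chi_w,\\
\chi_{vw}&=\tfrac12\big((a-b)_v\chi_w+(a-b)_w\chi_v\big).
\end{aligned}
\end{equation}
For a solution of \eqref{reduced}, the tensor $S=\Ric-\cT$ has only $vv$ and $ww$ components. It is thus trace free, and by the Bianchi and Maxwell equations it is divergence free. This gives
\begin{equation}\label{constraints}
\partial_w(\rho S_{vv})=\partial_v(\rho S_{ww})=0 .
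\end{equation}

\subsection{Construction of the counterexample}

Let $c$ be a smooth function with $c=0$ on $(-\infty,0]$ and $c'>0$ on $(0,\infty)$. Let $f$ be the solution near $0$ of $ff''=-(c')^2$ with $f=1$ on $(-\infty,0]$. Fix $\varepsilon=\pm1$ and prescribe
\[
(\omega,e^a,e^b,\chi)=
\begin{cases}
(0,f(v),f(v),c(v))&\text{on }w=0,\\
(0,f(\varepsilon w),f(\varepsilon w),c(\varepsilon w))&\text{on }v=0 .
\end{cases}
\]
This is a Goursat problem for the semilinear system \eqref{reduced}. Picard iteration gives a smooth solution on a small square centered at the origin, and the solution is unique in each quadrant. The equation for $f$ says that $S_{vv}=0$ on $w=0$ and $S_{ww}=0$ on $v=0$. By \eqref{constraints}, $(g,F)$ is an electrovacuum spacetime.

Any functions of $v$ alone, or of $w$ alone, solve \eqref{reduced}. By uniqueness, the solution depends only on $v$ in $\{\varepsilon w\le0\}$, and only on $w$ in $\{v\le0\}$. In particular $a=b$ outside the quadrant $\mathcal C=\{v>0,\ \varepsilon w>0\}$. Therefore
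\[
Z=x\partial_y-y\partial_x
\]
is a Killing field on the complement of $\overline{\mathcal C}$.

Let $p$ be the origin, and set
\[
h=v+\varepsilon w-(v-\varepsilon w)^2,\qquad O=\{h<0\}.
\]
On $\overline{\mathcal C}$ we have $|v-\varepsilon w|\le v+\varepsilon w<1$ if the square is small, so $h\ge0$ there. Hence $Z$ is Killing on $O$.

The metric is the Minkowski metric on $\{v\le0,\ \varepsilon w\le0\}$, so its Christoffel symbols vanish at $p$. At $p$ we have $g^{-1}(dh,dh)=-2\varepsilon$. For $\varepsilon=1$ the boundary is spacelike at $p$, and the convexity condition is empty. For $\varepsilon=-1$ it is timelike. In that case a nonzero null tangent vector has $X^v=X^w\ne0$, and $D^2h(X,X)=-8(X^v)^2<0$. In both cases $O$ is strongly null convex at $p$.

Suppose that $Z$ extends to a Killing field on a coordinate box $U$ around $p$. The Killing fields $[\partial_x,Z]-\partial_y$ and $[\partial_y,Z]+\partial_x$ vanish on $O\cap U$, and hence on $U$. It follows that
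\[
0=(\Lie_Zg)(\partial_x,\partial_y)=e^{2b}-e^{2a}\qquad\text{on }U.
\]
With $a=b$, the second and third equations of \eqref{reduced} give $\chi_v\chi_w=0$. The fourth gives $\chi_{vw}=0$, so that $\chi=c(v)+c(\varepsilon w)$. But then $\chi_v\chi_w=\varepsilon c'(v)c'(\varepsilon w)\ne0$ in $\mathcal C\cap U$. This contradiction proves Theorem \ref{counter}. \qed

\medskip
In this example $F$ is flat at $p$, in agreement with Theorem \ref{criterion}(ii).

\appendix
\section{Prolongation of the Killing tensor equation}\label{app}

The Killing tensor equation is well known to be of finite type; see \cite{BCEG}. We include a proof which exhibits the polynomial form \eqref{finite}.

Write $K(x,\xi)=K_{j_1\dots j_s}(x)\xi^{j_1}\cdots\xi^{j_s}$. The equation reads
\begin{equation}\label{kt}
\xi^i\partial_{x^i}K=\Gamma^l_{ij}\xi^i\xi^j\partial_{\xi^l}K .
\end{equation}
Differentiate it $s$ times in $x$. The right side then involves only $Y=(\partial^\alpha K_{j_1\dots j_s})_{|\alpha|\le s}$, with coefficients in $\cA$.

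We identify the derivatives of $K$ of order $s+1$ at a point with the corresponding Taylor term, a polynomial $q$ of bidegree $(s+1,s)$ in $(x,\xi)$. The left side is then $eq$, where $e=\xi^i\partial_{x^i}$. Consider the inner product on polynomials for which differentiation in a variable is adjoint to multiplication by that variable. We have
\[
e^*=x^i\partial_{\xi^i},\qquad [e^*,e]=x^i\partial_{x^i}-\xi^i\partial_{\xi^i}.
\]
Thus $\|eq\|^2=\|e^*q\|^2+\|q\|^2$. So $e$ is injective in this bidegree, and it has a left inverse with rational entries.

It follows that the derivatives of order $s+1$ of a Killing tensor are linear in $Y$, with coefficients in $\cA$. Together with the relations $\partial_i(\partial^\alpha K)=\partial^{\alpha+e_i}K$ for $|\alpha|<s$, this defines the matrices $A_i$. For the constraint $C[u]Y=0$ we take \eqref{kt} itself. Conversely, any solution $Y$ of \eqref{finite} consists of the derivatives of its component $K$ with $\alpha=0$, and this component satisfies \eqref{kt}.

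\begin{thebibliography}{99}
\bibitem{Al} S. Alexakis, \emph{Extension of symmetry and the uniqueness of black holes}, arXiv:2612.32747.
\bibitem{AIK} S. Alexakis, A. D. Ionescu, S. Klainerman, \emph{Hawking's local rigidity theorem without analyticity}, Geom. Funct. Anal. 20 (2010), 845--869.
\bibitem{BS} P. Bell, P. Szekeres, \emph{Interacting electromagnetic shock waves in general relativity}, Gen. Relativity Gravitation 5 (1974), 275--286.
\bibitem{BCEG} T. Branson, A. \v Cap, M. Eastwood, A. R. Gover, \emph{Prolongations of geometric overdetermined systems}, Internat. J. Math. 17 (2006), 641--664.
\bibitem{CNTV} P. T. Chru\'sciel, L. Nguyen, P. Tod, A. Vasy, \emph{Asymptotically flat Einstein--Maxwell fields are inheriting}, arXiv:1802.09915.
\bibitem{GK} A. Garc\'ia-Parrado, I. Khavkine, \emph{Conformal Killing initial data}, arXiv:1905.01231; \emph{Closed conformal Killing--Yano initial data}, arXiv:1912.04752.
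\bibitem{GV} A. Garc\'ia-Parrado G\'omez-Lobo, J. A. Valiente Kroon, \emph{Killing spinor initial data sets}, arXiv:0712.3373.
\bibitem{Gi} E. Giorgi, \emph{On the local extension of Killing vector fields in electrovacuum spacetimes}, arXiv:1703.07400.
\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators IV}, Springer, 1985.
\bibitem{IK} A. D. Ionescu, S. Klainerman, \emph{On the local extension of Killing vector-fields in Ricci flat manifolds}, J. Amer. Math. Soc. 26 (2013), 563--593.
\bibitem{Ko} B. Kostant, \emph{Holonomy and the Lie algebra of infinitesimal motions of a Riemannian manifold}, Trans. Amer. Math. Soc. 80 (1955), 528--542.
\bibitem{Ma} B. Malgrange, \emph{Syst\`emes diff\'erentiels involutifs}, Panoramas et Synth\`eses 19, Soc. Math. France, 2005.
\bibitem{MW} H. Michalski, J. Wainwright, \emph{Killing vector fields and the Einstein--Maxwell field equations in general relativity}, Gen. Relativity Gravitation 6 (1975), 289--318.
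\bibitem{No} K. Nomizu, \emph{On local and global existence of Killing vector fields}, Ann. of Math. 72 (1960), 105--120.
\bibitem{Pe} R. Penrose, \emph{An example of indeterminacy in the time-development of ``already unified field theory''}, in Directions in General Relativity, Vol. 1, Cambridge University Press, 1993.
\bibitem{Ra} I. R\'acz, \emph{Symmetries of spacetime and their relation to initial value problems}, arXiv:gr-qc/0111012.
\bibitem{Ri} J. F. Ritt, \emph{Differential Algebra}, Amer. Math. Soc., 1950.
\bibitem{Yu} P. Yu, \emph{On Hawking's local rigidity theorem for charged black holes}, Ann. Henri Poincar\'e 11 (2010), 1--21.
\end{thebibliography}
\end{document}
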